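% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification1100

\def\s{\Cal S}
\def\A{\Cal A}
\def\L{\text{\bf L}}
\def\K{\text{\bf K}}
\def\Z{\text{\bf Z}}

\topmatter
\title Stable controlled surgery without algebraic splitting\endtitle

\abstract
We give a short proof of the stable controlled surgery sequence of
Pedersen, Quinn and Ranicki, over compact finite dimensional ANRs and in
all dimensions $n\geq4$. All surgery problems are treated together, as a
single problem over an additive category, and the $L$-theory of this
category is computed by an Eilenberg swindle. No splitting or squeezing
theorem for quadratic complexes is needed.
\endabstract
\endtopmatter

\document

The subject of this note is the controlled surgery sequence on which
Bryant, Ferry, Mio and Weinberger based their construction of
nonresolvable homology manifolds \cite{BFMW}. Bounded surgery \cite{FP}
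gives such a sequence in the limit of vanishing control. The difficulty
is stability: the sequence should already hold at a fixed scale.
Pedersen, Quinn and Ranicki \cite{PQR} obtain stability by splitting a
quadratic Poincar\'e complex repeatedly, following Yamasaki \cite{Y},
with each cut justified by Quinn's stability theorem for controlled
isomorphisms. Ferry \cite{F} derives it from the $\alpha$ approximation
theorem \cite{CF}. Pedersen and Yamasaki \cite{PY} prove the algebraic
part for general coefficients, by splitting and a succession of Alexander
tricks. See \cite{HR} for a geometric description of the obstruction.

Here stability is a formal consequence of excision and homotopy
invariance for one additive category. Karoubi filtrations and swindles
are used as by Pedersen and Weibel \cite{PW}. Categories of sequences
with improving control, and their use for stability questions, come from
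work of Bartels, L\"uck and Reich \cite{B, BLR, BL}. Our contribution is
to compute the $L$-theory of such a category over an arbitrary index set,
and then to take the set of all surgery problems as the index set.

\proclaim{1. Theorem}
Let $B$ be a compact metric ANR of finite dimension, and let $n\geq4$.
There is $\epsilon_0>0$ such that for each $0<\epsilon<\epsilon_0$ and
each sufficiently small $\delta>0$ there is $\gamma>0$ for which the
following holds. If $N$ is a compact $n$-manifold and $f\:N\to B$ is
$(\gamma,1)$-connected, then $\s_{\epsilon,\delta}(N,f)$ is defined and
there is an exact sequence
$$H_{n+1}(B;\L)\longrightarrow\s_{\epsilon,\delta}(N,f)\longrightarrow
[N,\partial N;G/TOP,*]\longrightarrow H_n(B;\L).$$
The first map comes from an action whose orbits are the nonempty fibers
of the second.
\endproclaim

This is Theorem 1 of \cite{PQR} with one necessary correction. There the
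same letter is used for $\gamma$ and $\delta$, and \S12 gives a
counterexample to that literal reading. For $UV^1$ maps, which are
$(\gamma,1)$-connected for every $\gamma$, there is no difference.

\subhead 2. Definitions\endsubhead
\roster
\item All sizes are measured in $B$. A map $f\:N\to B$ is
{\it $(\delta,1)$-connected\/} \cite{Q1} if, for every relative
2-complex $(R,S)$ and map $R\to B$, each lift $S\to N$ extends to a map
$R\to N$ that is a lift to within $\delta$.
\item A {\it $\delta$-structure\/} is a map $g\:M\to N$ of topological
manifolds that is a homeomorphism of boundaries and a $\delta$ homotopy
equivalence rel boundary. Structures $g$, $g'$ are {\it
$\epsilon$-related\/} if $g$ is $\epsilon$ homotopic rel boundary to
$g'h$ for some homeomorphism $h$. To say that $\s_{\epsilon,\delta}(N,f)$
is defined means that this is an equivalence relation on
$\delta$-structures; $\s_{\epsilon,\delta}(N,f)$ is then the quotient.
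\item A {\it $\delta$-problem\/} is a degree one normal map $g\:M\to X$
of compact manifolds, with a $(\delta,1)$-connected map $X\to B$, such
that $\partial g$ is a $\delta$-equivalence. Normal bordisms are always
rel boundary. As usual, $[N,\partial N;G/TOP,*]$ is the set of normal
bordism classes of normal maps to $N$ that are homeomorphisms on the
boundary.
\item $\L$ is the 4-periodic quadratic $L$-spectrum of $\Z$. We take
manifolds to be oriented until \S11, which covers the nonorientable case.
\endroster

\subhead 3. Outline\endsubhead

Families of geometric modules, with morphisms whose radius tends to zero,
form an additive category $\A(B)$. The proof has three parts.

First, a family of problems whose size tends to zero has a complete
surgery obstruction in $L_m(\A(B))$ (\S\S5--7). This is classical surgery
done with small spheres, and says nothing yet about a fixed scale. It
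corresponds to the part that \cite{PQR} treats as well known; we include
the proof.

Second, an element of $L_m(\A(B))$ is the same thing as a family of
elements of $H_m(B;\L)$ (\S\S8--9). This short computation replaces the
cycles, the splitting lemmas and the controlled Whitehead groups of
\cite{PQR}. It quotes only general theorems about additive categories, in
which no metric appears.

Third, the obstruction of the family of {\it all\/} problems assigns a
homology class to each sufficiently small problem. This gives the
threshold $\epsilon_0$, and Theorem~1 follows (\S10).

\subhead 4. Families\endsubhead

An {\it index set\/} is a set $\Lambda$ with a size function
$s\:\Lambda\to(0,\infty)$. A statement holds {\it eventually\/} if it
holds for all $i\in\Lambda$ with $s_i$ sufficiently small. Families
indexed by $\Lambda$ need only be defined eventually. A family of numbers
is {\it null\/} if it tends to 0 as $s_i\to0$. For an abelian group $G$,
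let $G^\infty$ be the group of families of elements of $G$ modulo
eventual equality. A {\it reindexing\/} is a map $u\:\Lambda'\to\Lambda$
with $su$ null.

Let $X$ be a compact metric space. An object of $\A(X)$ is a family of
finitely generated based free $\Z$-modules, each basis element being
assigned a point of $X$. A morphism is a family of integer matrices of
null radius, modulo eventual equality. (The radius is the greatest
distance between basis elements linked by a nonzero entry.) With
transposition, $\A(X)$ is an additive category with involution. It is
functorial for reindexings and, by uniform continuity, for continuous
maps of $X$.

A family of collections of sets over $B$ is {\it small\/} if the supremum
of their diameters is null. A {\it controlled equivalence\/} is a family
of $\delta_i$-equivalences with $\delta_i$ null. A family of spaces over
$B$ is {\it 1-connected\/} if it is $(\delta_i,1)$-connected with
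$\delta_i$ null. Since $B$ is uniformly locally contractible, this says
that the spaces come within null distance of every point of $B$, and that
small 0- and 1-spheres bound small disks.

The union of a small set with small sets meeting it is small. Smallness
therefore survives any construction with a fixed number of steps, each of
which treats all the spheres or handles concerned at once. This remark
takes the place of estimates.

\subhead 5. Surgery\endsubhead

In \S\S5--7 everything is a family, and we omit the index. Let
$g\:M\to X$ be a degree one normal map of compact $m$-manifolds over $B$.

Since the target is a manifold, transversality gives a controlled kernel.
Fix a compact polyhedron $B'$ that retracts to $B$, triangulate it with
null mesh, and make $X$ and $M$ transverse to the dual cells. The
quadratic kernels of the pieces form a quadratic Poincar\'e pair of
$(\Z,B')$-modules \cite{R3, KMM, AM}. Place each piece at the barycenter
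of its simplex and retract to $B$. The structure maps, including the
chain contraction that expresses duality, link only neighboring
simplices. So we get a quadratic Poincar\'e pair $C(\partial g)\to C(g)$
in $\A(B)$. The complex $C(g)$ is the desuspended cone of the map induced
by $g$ on controlled chains. The construction is made face by face, so it
takes unions to unions and normal bordisms to cobordisms.

Call $g$ a {\it problem\/} if $X$ is 1-connected and $\partial g$ is a
controlled equivalence. Then $C(\partial g)$ is contractible, and $C(g)$
has a class
$$\theta(g)\in L_m(\A(B)).$$
Applying the construction to $g\times I$ shows that $\theta(g)$ does not
depend on the choices. It is natural for reindexing, invariant under
normal bordism, and zero for controlled equivalences. It is additive for
unions along controlled equivalences, and changes sign with the
orientation.

We use the following standard tools, stated for families. Here $m\geq4$
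and $k=\lfloor m/2\rfloor$. A complex ``lies in'' a range of degrees if
it is equivalent to one concentrated there.
\roster
\item"(A)" {\it Surgery below the middle dimension\/} \cite{Q3, \S2},
\cite{FP, \S5}. If $X$ is 1-connected, then after a normal bordism $M$ is
1-connected and $C(g)$ lies in degrees $\geq k$.
\item"(B)" {\it The Hurewicz and Whitehead theorems\/} \cite{Q1, \S5}.
Let $M$ and $X$ be 1-connected. If $C(g)$ is concentrated in degrees
$\geq k$, then small $k$-cycles are represented by small maps
$(D^{k+1},S^k)\to(X,M)$, and hence by small framed immersed spheres. If
$C(g)$ is contractible, then $g$ is a controlled equivalence, rel
boundary when $\partial g$ is a homeomorphism.
\item"(C)" {\it Intersection numbers\/} \cite{R1, II, \S5}. If $m=2k$ and
$C(g)$ is a module $P$ in degree $k$, then its form is given by the
intersection and self-intersection numbers of these spheres. This is an
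equality of integer matrices, so the uncontrolled statement suffices.
\item"(D)" {\it The disk theorem\/} \cite{FQ, \S5.4}; see also \cite{Q2}.
In a 1-connected 4-manifold, suppose that disjoint framed circles in the
boundary bound small framed immersed disks. Suppose these have small
framed algebraically dual spheres, whose intersection and
self-intersection numbers among themselves vanish. Then the framed
circles bound small disjoint embedded disks.
\item"(E)" {\it The thin $h$-cobordism theorem\/} \cite{Q1, Q2}. Consider
a 1-connected cobordism of dimension $\geq5$, rel boundary, in which the
inclusions of both ends are controlled equivalences. It has a product
structure rel boundary with small product lines.
\item"(F)" {\it Forms and formations\/} \cite{R2}. In an additive
category with involution, $L_{2k}$ consists of classes of nonsingular
forms. A form has class zero exactly when it has a Lagrangian after
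adding a hyperbolic form $H(Q)$. The group $L_{2k+1}$ consists of classes
of formations $(P;F,G)$, the corresponding complex being the union of the
null-cobordisms $P\to P/F$ and $P\to P/G$. A formation of class zero
becomes a boundary after adding some $(H(Q);Q,Q^*)$. Its two Lagrangians
then have a common Lagrangian complement.
\endroster

A complex that lies both in degrees $\geq k$ and in degrees $\leq k$ is
equivalent to a projective in degree $k$. The Euler characteristic shows
that this projective is stably free. If $g$ is a problem with $m=2k$,
this applies to $C(g)$ after (A), by duality. Surgeries on small trivial
$(k-1)$-spheres add any desired $H(Q)$, so we can make $C(g)$ a
nonsingular form in $\A(B)$. We then call $g$ {\it prepared}.

\proclaim{6. Lemma: killing a Lagrangian}
Let $g\:M\to X$ be a prepared problem of dimension $2k\geq4$ with kernel
$P$, and let $E$ be a Lagrangian of $P$. A basis of $E$ is represented by
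small disjoint framed embedded spheres. The trace $V$ of surgery on them
has kernel $P/E$ and ends in a controlled equivalence.
\endproclaim

\demo{Proof}
By (B) and (C), the basis is represented by small framed immersed spheres
whose intersection and self-intersection numbers vanish. Pair the double
points. The Whitney circles are small, so they bound small disks. If
$k\geq3$, the Whitney trick embeds the spheres disjointly, and surgery
preserves 1-connectedness by general position.

If $k=2$, identify $P$ with $H(E)$ and represent the bases of $E$ and
$E^*$ by spheres $a_p$ and $b_p$. Call the whole collection $c$. Parallel
copies give an algebraically dual collection $c'$. We apply Casson's
trick, as in \cite{FQ}. Pair the excess points of $c\cap c'$ by small
Whitney disks, push $c$ off their interiors by finger moves through $c$,
and do the immersed Whitney moves on $c'$. Now $c'$ is geometrically dual
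to $c$. Small disks can be moved off $c$ by tubing into $c'$, so the
exterior $M^\circ$ of $c$ is 1-connected.

Pair the double points of $c$, apart from one point of each
$a_p\cap b_p$, by small framed immersed Whitney disks in $M^\circ$. Take
one Clifford torus for each disk. These tori are disjoint, framed, and
dual to the disks. Since $M^\circ$ is 1-connected, they compress to small
spheres with the same intersection numbers. So (D) supplies disjoint
embedded Whitney disks. After the Whitney moves, the pairs $a_p\cup b_p$
are the cores of connected summands $S^2\times S^2$. Surgery on the $a_p$
deletes these summands, and again the result is 1-connected.

In either case $V$ has kernel $P/E$. It is built from its far end by
attaching the dual $k$-handles, and the resulting map $P/E\to E^*$ is the
intersection pairing. This is an isomorphism, so the far end has
contractible kernel and (B) applies. \qed
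\enddemo

\proclaim{7. Lemma: surgery on families}
\roster
\item A problem $g\:M\to X$ of dimension $m\geq4$ with $\theta(g)=0$ is
normally bordant to a controlled equivalence.
\item Let $N$ be 1-connected of dimension $n\geq4$, and let $M\to N$ be a
controlled equivalence that is a homeomorphism of boundaries. Every
element of $L_{n+1}(\A(B))$ is the obstruction of a normal bordism from
$M\to N$ to another controlled equivalence.
\endroster
\endproclaim

\demo{Proof}
(1) If $m$ is even, prepare $g$, add a hyperbolic form so that the kernel
has a Lagrangian, and apply Lemma~6.

For $m=2k+1$ we use a Heegaard decomposition. Take a handle decomposition
of $X$ with small handles \cite{KS, Q2}. Let $X_1\subset\text{int}\,X$ be
the union of the handles of index $\leq2$, and write $X=X_0\cup_YX_1$.
Both sides are built from $Y$ with small handles of index $\geq3$, so
$Y$, $X_0$ and $X_1$ are 1-connected. By transversality $g=g_0\cup_hg_1$,
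with $g_j\:M_j\to X_j$ and $h\:\Sigma\to Y$.

If $V$ is a normal bordism starting at $h$, then replacing a collar of
$\Sigma$ by the double $V\cup-V$ changes $g$ by a normal bordism. So we
may assume that $h$ is prepared, with kernel $P$. Apply (A) to $g_0$ and
$g_1$.

Next subtract handles, as in \cite{W}. Let $Q$ be the degree $k$ term of
$C(g_0)$. Represent its basis by small disjoint framed spheres in $M_0$,
join them to $\Sigma$ by small arcs, and transfer a neighborhood of the
spheres and arcs to $M_1$. The null-homotopies in $X_0$ let us deform $g$
to respect the new decomposition. The pieces remain 1-connected, with
kernels in degrees $\geq k$, and $P$ gains a summand $H(Q)$. In the
relative kernel $C(g_0,h)$ the module $Q$ is killed, so this kernel now
lies in degrees $\geq k+1$. The relative kernel $C(g_1,h)$ gains only a
summand $Q^*$ in degree $k+1$. After the same operation from the other
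side, both relative kernels therefore lie in degrees $\geq k+1$.

By duality, each $C(g_j)$ is now a stably free projective in degree $k$.
Transferring trivial spheres makes both free. Then $C(g_0)=P/F$ and
$C(g_1)=P/G$ for Lagrangians $F$ and $G$, and $\theta(g)$ is the class of
$(P;F,G)$. Further trivial transfers add any $(H(Q);Q,Q^*)$. So by (F) we
may assume that $F$ and $G$ have a common Lagrangian complement $E$.

Let $V$ be the bordism of $h$ that Lemma~6 gives for $E$, and form
$$M'=(M_0\cup V)\cup(-V\cup M_1).$$
This is obtained from $M$ by surgery on small $k$-spheres, of codimension
$\geq3$, so it is 1-connected. The maps $P\to P/F\oplus P/E$ and
$P\to P/G\oplus P/E$ are isomorphisms, so both halves have contractible
kernel. So does their common boundary. By (B), $M'\to X$ is a controlled
equivalence.

(2) If $n=2k$, write the element as $(H(F);F,G)$. Trivial surgeries on
$M$ produce a prepared problem with kernel $H(F)$, and their trace has
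kernel $H(F)/F$. Follow this with the trace from Lemma~6 that kills $G$.
By (F) the union has the required obstruction.

If $n=2k-1$, then $k\geq3$ and we use Wall's plumbing \cite{W, \S5}. Let
the element be the form $(P,\psi)$. For each basis element take a small
trivial $(k-1)$-sphere in $M$ near its point of $B$. For each entry
$\psi_{pq}$, push the $p$th sphere through the $q$th along small arcs,
$\psi_{pq}$ times counted with sign. Such arcs exist because $\psi$ has
null radius. Attach $k$-handles to the resulting spheres. By (C) the
trace has kernel $(P,\psi)$. Its far end is 1-connected by general
position, and has contractible kernel because the form is nonsingular.
Apply (B). \qed
\enddemo

\subhead 8. Assembly\endsubhead

Let $\K$ denote nonconnective $K$-theory and $\L^{-\infty}$ quadratic
$L$-theory with decoration $-\infty$. We need four facts about additive
categories, with involution where appropriate.
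\roster
\item Both functors take a Karoubi filtration and its quotient to a
fibration sequence \cite{CP}.
\item Both vanish on a category with an endofunctor $S$ such that
$1\oplus S\cong S$.
\item $\K$ commutes with filtered colimits, and with arbitrary products
\cite{C, KW}.
\item Suppose the negative $K$-groups of a category vanish, and its
objects generate $K_0$ of its idempotent completion. Then its ordinary
$L$-groups agree with its $L^{-\infty}$-groups, by the Rothenberg
sequences \cite{R4, CP}.
\endroster

\proclaim{9. Lemma: assembly for families}
There is an isomorphism
$$L_m(\A(B))\cong H_m(B;\L)^\infty,$$
natural for reindexing.
\endproclaim

\demo{Proof}
Let $\Phi(X)$ be either $\K(\A(X))$ or $\L^{-\infty}(\A(X))$.

{\it Excision.} Let $Y\subset X$ be closed. The objects lying within null
distance of $Y$ form a full subcategory of $\A(X)$. Moving basis elements
to nearest points of $Y$ shows that it is equivalent to $\A(Y)$.
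Dividing the basis of an object at each null distance from $Y$ gives a
Karoubi filtration. In the quotient $\A(X,Y)$, a matrix is zero exactly
when its nonzero entries lie within null distance of $Y$.

If $X=Y\cup Z$ with $Z$ closed, then $\A(Z,Y\cap Z)\to\A(X,Y)$ is full
and essentially surjective. It is also faithful: by compactness, points
within null distance of both $Y$ and $Z$ are within null distance of
$Y\cap Z$. By (1), $\Phi$ has Mayer--Vietoris sequences.

{\it Homotopy invariance.} On $\A(X\times I,X\times0)$ define a shift
$T$. At the index $i$ it moves a basis element from $(x,t)$ to
$(x,t-s_i)$, and deletes it if $t<s_i$. It acts on matrices by deleting
the corresponding rows and columns. Put
$$S=1\oplus T\oplus T^2\oplus\cdots.$$
At each index this is a {\it finite\/} sum, because $s_i>0$. No $T^j$
increases radii or heights. The nonzero entries of $T^j(ab)-T^j(a)T^j(b)$
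lie at height at most the sum of the radii of $a$ and $b$, whatever $j$
is. So $T$ and $S$ are functors on the quotient, and they commute with
transposition. Since $s_i$ is null, the evident matrix is a natural
isometry $1\cong T$. Hence $S=1\oplus TS\cong1\oplus S$. By (1) and (2),
$\Phi(X\times0)\to\Phi(X\times I)$ is an equivalence.

It follows that the assembly map $X_+\wedge\Phi(\text{pt})\to\Phi(X)$ of
\cite{WW} is an equivalence for compact polyhedra. This map is defined on
the homotopy colimit of $\Phi$ over the singular simplices of $X$, so it
is natural for all continuous maps. It is therefore an equivalence for
$B$, which is a retract of a compact polyhedron.

{\it Coefficients.} The category $\A(\text{pt})$ is the colimit, as
$\delta\to0$, of the products over $\{i:s_i<\delta\}$ of the category of
finitely generated free $\Z$-modules. By (3),
$K_j(\A(\text{pt}))=K_j(\Z)^\infty$. This vanishes for $j<0$ and is
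generated by objects for $j=0$. By assembly the same two statements hold
for $\A(B)$. So (4) lets us drop the decoration $-\infty$, both for $B$
and for the point.

By (F), elements of $L_j(\A(\text{pt}))$ can be represented, and tested
for vanishing, one index at a time. So
$L_j(\A(\text{pt}))=L_j(\Z)^\infty$. Projection to the factors now gives
$$L_m(\A(B))\cong H_m(B;\L(\A(\text{pt})))\longrightarrow
H_m(B;\L)^\infty.$$
Since $G\mapsto G^\infty$ is exact, the arrow is a map of homology
theories. It is an isomorphism for a point, hence for compact polyhedra
and their retracts. Every map used commutes with reindexing. \qed
\enddemo

\subhead 10. Stability\endsubhead

We return to individual manifolds, taken as subsets of $\Bbb R^\infty$ so
that they form a set. Let $m$ be $n$ or $n+1$. Let $\Lambda$ be the set
of all pairs $(g,\delta)$ with $g$ an $m$-dimensional $\delta$-problem,
and give $(g,\delta)$ the size $\delta$. The tautological family is a
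problem in the sense of \S5. By Lemma~9 its obstruction is represented by
a function $\sigma(g,\delta)\in H_m(B;\L)$.

Consider also the triples $(g,\delta,\delta')$ for which $(g,\delta)$ and
$(g,\delta')$ lie in $\Lambda$, with size $\max(\delta,\delta')$. The two
projections to $\Lambda$ are reindexings, and they pull the tautological
family back to the same family. So $\sigma(g,\delta)=\sigma(g,\delta')$
eventually. This defines $\sigma(g)$ for every sufficiently small
problem. Any family of problems is a reindexing of the tautological one,
so
$$\theta\bigl((g_i)_i\bigr)=\bigl(\sigma(g_i)\bigr)_i
\quad\text{in }H_m(B;\L)^\infty.\tag{$*$}$$

Each statement about families now becomes a statement about individual
problems. Take as index set all instances of the hypothesis, each with a
number $\delta$ that bounds its control, and use $(*)$. The formal
properties of $\theta$ in \S5 give equations that hold eventually. So
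there is $\epsilon_0>0$, depending only on $B$ and $n$, such that:
\roster
\item $\sigma$ is defined on $\epsilon_0$-problems, is invariant under
normal bordism, and vanishes on $\epsilon_0$-equivalences.
\item If $f$ is $(\epsilon_0,1)$-connected, then $\sigma$ is defined on
normal bordisms between $\epsilon_0$-structures. It is additive under
stacking, changes sign under reversal, and vanishes on the bordism given
by an $\epsilon_0$ homotopy.
\endroster
Lemma~7 and (E) give conclusions of null size. So for each $\eta>0$ there
is $\delta>0$ such that, whenever $f$ is $(\delta,1)$-connected:
\roster
\item[3] A normal map to $N$ that is a homeomorphism of boundaries and
has $\sigma=0$ is normally bordant to an $\eta$-structure.
\item Two $\delta$-structures joined by a normal bordism with $\sigma=0$
are $\eta$-related.
\item For each $\delta$-structure $x$ and each $a\in H_{n+1}(B;\L)$,
there is a normal bordism with $\sigma=a$ from $x$ to an
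$\eta$-structure.
\endroster
For example, in (4) the family of all such bordisms has $\theta=0$ by
$(*)$. Lemma~7(1) makes it a controlled equivalence to $N\times I$, and
(E) makes its domain a product with small product lines. The map to $N$
is then the required homotopy. Its size is null, so it is less than
$\eta$ once $\delta$ is small. In the same way (3) and (5) are the two
parts of Lemma~7.

\demo{Proof of Theorem 1}
Write $x\to_ay$ if there is a normal bordism from $x$ to $y$ with
$\sigma=a$. Given $\epsilon<\epsilon_0$, let $\delta\leq\epsilon$ be any
number small enough for (4) with $\eta=\epsilon$. Choose
$\delta'\leq\delta$ by (5) with $\eta=\delta$. Then choose
$\gamma\leq\delta'$ by (3) with $\eta=\delta'$. Let $f$ be
$(\gamma,1)$-connected.

By (2) and (4), two $\delta$-structures $x$ and $y$ are
$\epsilon$-related if and only if $x\to_0y$. By (2) this is an
equivalence relation, so $\s_{\epsilon,\delta}(N,f)$ is defined.

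The second map of the sequence is the normal invariant, and the third is
$\sigma$. Exactness at $[N,\partial N;G/TOP,*]$ is (1) and (3).

Let $x$ be a $\delta$-structure and $a\in H_{n+1}(B;\L)$. By (1) and (3),
$x\to_bz$ for some $b$ and some $\delta'$-structure $z$. By (5),
$z\to_{a-b}y$ for a $\delta$-structure $y$. Then $x\to_ay$, and we set
$a\cdot[x]=[y]$. By (2) this is well defined and is an action. Two
structures lie in the same orbit exactly when they are normally bordant.
Acting on the identity of $N$ gives the first map, and exactness at
$\s_{\epsilon,\delta}(N,f)$. \qed
\enddemo

\subhead 11. Orientations\endsubhead

If $N$ is nonorientable, the homology in Theorem~1 is understood to be
twisted by $w_1(N)$. A sufficiently well connected $f$ is an isomorphism
on fundamental groups, so $w_1(N)$ comes from one of the finitely many
double covers of $B$. We may fix that cover.

Work with spaces over $B$, and assign basis elements to points of the
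induced cover. When transposing, change the sign of each entry that links
nearby points on opposite sheets. The proof of Lemma~9 is unchanged, with
the homotopy colimit over singular simplices now giving twisted homology.
The geometry uses only orientations over small sets, and the equality in
(C) is checked in the double cover.

\subhead 12. The two constants\endsubhead

We give a space $B$ for which, with $n=5$, no $\delta<1$ works when
$\gamma=\delta$.

Let $N=S^2\times S^3$. By \cite{CF} we can scale its metric so that every
$\pi$-equivalence to $N$, measured in $N$, is homotopic to a
homeomorphism. Let $B=N\times[0,1]/N\times0$, with the Euclidean cone
metric. In this metric $(x,t)$ and $(x',t')$ are at distance $t+t'$
whenever $d(x,x')\geq\pi$.

Given $\delta<1$, triangulate $N$ finely. Let $h\:N\to[2\delta/3,1]$
equal $2\delta/3$ on the 2-skeleton and 1 on the dual 2-skeleton, and be
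linear on the segments joining them. Put $f(x)=(x,h(x))$. A 2-complex in
general position in $N$ misses both skeleta, so it can be slid along
these short segments to any prescribed interior heights. For a fine
enough triangulation, $f$ is therefore $(\delta/4,1)$-connected as a map
to $N\times[2\delta/3,1]$. Since $N$ is simply connected, a 2-complex in
$B$ can be moved off the vertex by an arbitrarily small change. It can
then be pushed radially into $N\times[2\delta/3,1]$, which moves it less
than $2\delta/3$. Hence $f\:N\to B$ is $(\delta,1)$-connected.

If $d(x,x')\geq\pi$, then $f(x)$ and $f(x')$ are at least $4\delta/3$
apart. So every $\delta$-structure is a $\pi$-equivalence measured in
$N$, and has trivial normal invariant. But $[N;G/TOP]=\Z/2$, while
$H_5(B;\L)=L_5(\Z)=0$. The sequence is therefore not exact for this $f$.

\Refs
\widestnumber\key{BFMW}

\ref\key AM\by S. Adams-Florou and T. Macko\paper $L$-homology on ball
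complexes and products\jour Homology Homotopy Appl.\vol20\yr2018
\finalinfo arXiv:1611.04114\endref

\ref\key B\by A. Bartels\paper Squeezing and higher algebraic $K$-theory
\jour $K$-Theory\vol28\yr2003\pages19--37\endref

\ref\key BL\by A. Bartels and W. L\"uck\paper The Borel conjecture for
hyperbolic and CAT(0)-groups\jour Ann. of Math.\vol175\yr2012
\pages631--689\endref

\ref\key BLR\by A. Bartels, W. L\"uck and H. Reich\paper The
$K$-theoretic Farrell--Jones conjecture for hyperbolic groups\jour
Invent. Math.\vol172\yr2008\pages29--70\endref

\ref\key BFMW\by J. Bryant, S. Ferry, W. Mio and S. Weinberger\paper
Topology of homology manifolds\jour Ann. of Math.\vol143\yr1996
\pages435--467\endref

\ref\key C\by G. Carlsson\paper On the algebraic $K$-theory of infinite
product categories\jour $K$-Theory\vol9\yr1995\pages305--322\endref

\ref\key CP\by G. Carlsson and E. K. Pedersen\paper Controlled algebra
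and the Novikov conjectures for $K$- and $L$-theory\jour Topology\vol34
\yr1995\pages731--758\endref

\ref\key CF\by T. A. Chapman and S. Ferry\paper Approximating homotopy
equivalences by homeomorphisms\jour Amer. J. Math.\vol101\yr1979
\pages583--607\endref

\ref\key F\by S. Ferry\paper Epsilon-delta surgery over $\Z$\jour Geom.
Dedicata\vol148\yr2010\pages71--101\endref

\ref\key FP\by S. Ferry and E. K. Pedersen\paper Epsilon surgery theory
\inbook London Math. Soc. Lecture Notes 227\yr1995\pages167--226\endref

\ref\key FQ\by M. Freedman and F. Quinn\book Topology of 4-manifolds
\publ Princeton Univ. Press\yr1990\endref

\ref\key HR\by F. Hegenbarth and D. Repov\v s\paper Controlled surgery
and $\Bbb L$-homology\paperinfo arXiv:1904.12528\yr2019\endref

\ref\key KW\by D. Kasprowski and C. Winges\paper Shortening binary
complexes and commutativity of $K$-theory with infinite products\jour
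Trans. Amer. Math. Soc. Ser. B\vol7\yr2020\pages1--23\endref

\ref\key KS\by R. Kirby and L. Siebenmann\book Foundational essays on
topological manifolds, smoothings, and triangulations\publ Princeton
Univ. Press\yr1977\endref

\ref\key KMM\by P. K\"uhl, T. Macko and A. Mole\paper The total surgery
obstruction revisited\jour M\"unster J. Math.\vol6\yr2013
\pages181--269\endref

\ref\key PQR\by E. K. Pedersen, F. Quinn and A. Ranicki\paper Controlled
surgery with trivial local fundamental groups\inbook High-dimensional
manifold topology\publ World Scientific\yr2003\pages421--426\endref

\ref\key PW\by E. K. Pedersen and C. Weibel\paper $K$-theory homology of
spaces\inbook Lecture Notes in Math. 1370\yr1989\pages346--361\endref

\ref\key PY\by E. K. Pedersen and M. Yamasaki\paper Stability in
controlled $L$-theory\jour Geom. Topol. Monogr.\vol9\yr2006
\pages67--86\endref

\ref\key Q1\by F. Quinn\paper Ends of maps, I\jour Ann. of Math.\vol110
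\yr1979\pages275--331\endref

\ref\key Q2\bysame\paper Ends of maps, III: dimensions 4 and 5\jour J.
Differential Geom.\vol17\yr1982\pages503--521\endref

\ref\key Q3\bysame\paper Resolutions of homology manifolds, and the
topological characterization of manifolds\jour Invent. Math.\vol72\yr1983
\pages267--284\endref

\ref\key R1\by A. Ranicki\paper The algebraic theory of surgery, I and II
\jour Proc. London Math. Soc.\vol40\yr1980\pages87--283\endref

\ref\key R2\bysame\paper Additive $L$-theory\jour $K$-Theory\vol3\yr1989
\pages163--195\endref

\ref\key R3\bysame\book Algebraic $L$-theory and topological manifolds
\publ Cambridge Univ. Press\yr1992\endref

\ref\key R4\bysame\book Lower $K$- and $L$-theory\publ Cambridge Univ.
Press\yr1992\endref

\ref\key W\by C. T. C. Wall\book Surgery on compact manifolds\publ
Academic Press\yr1970\endref

\ref\key WW\by M. Weiss and B. Williams\paper Assembly\inbook London
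Math. Soc. Lecture Notes 227\yr1995\pages332--352\endref

\ref\key Y\by M. Yamasaki\paper $L$-groups of crystallographic groups
\jour Invent. Math.\vol88\yr1987\pages571--602\endref

\endRefs
\enddocument
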